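\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}[lem]{Definition}
\newtheorem{assu}[lem]{Assumption}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\DeclareMathOperator{\supp}{supp}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\SS{\mathcal S^r}
\def\OO{\mathcal O}
\def\cu{\overline{W^u}}
\def\arr{\leadsto}

\title{Milnor Attractors of Circle Skew Products\\ without Partial Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider all $C^r$ skew products, $r\ge2$, over a transitive Anosov diffeomorphism whose fiber maps are orientation-preserving circle diffeomorphisms. No domination is assumed. For an open and dense set of them, the Milnor and statistical attractors equal the union of the supports of finitely many physical measures, and this set either is the whole phase space or has smaller box dimension. For a residual set it is also Lyapunov stable. The last statement is sharp: we construct an open set in which Lyapunov unstable Milnor attractors are dense and the generic Milnor attractor is not asymptotically stable.
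\end{abstract}

\section{Introduction}
Two questions of Yu.~Ilyashenko (see \cite{Oku}) underlie this paper.
\begin{itemize}
\item Can the Milnor attractor be Lyapunov unstable throughout an open set of diffeomorphisms?
\item Can it be thick, that is, of measure neither zero nor full, throughout an open set?
\end{itemize}
Shilin \cite{Shi} showed that instability is locally generic, and Ilyashenko \cite{Ily} found thick attractors among boundary preserving maps.

Okunev \cite{Oku} studied \emph{partially hyperbolic} skew products over a transitive Anosov map with orientation-preserving circle fiber maps. For a \emph{residual} set of them he proved that the Milnor attractor equals the statistical one, is Lyapunov stable, and is not thick. He left open whether it is asymptotically stable, even when the fiber is an interval.

The other results closest to ours also assume partial hyperbolicity. Viana and Yang \cite{VY} obtained finitely many physical measures for an open and dense set of such skew products, and Costa and Poletti \cite{CoP} studied the remaining ones. Shi and Wang \cite{SW} proved a $C^r$ connecting lemma for chains. Crovisier and Potrie \cite{CrP} showed that, $C^1$-openly and densely, a partially hyperbolic map with one-dimensional center is robustly transitive or has a trapping region. They asked whether this holds in the $C^r$ topology.

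We remove partial hyperbolicity from Okunev's theorem. Two of its three conclusions become open and dense, and zero measure is replaced by a dimension gap. Within the class of skew products, we also obtain finiteness of physical measures and the $C^r$ form of the Crovisier--Potrie dichotomy. We then show that the third conclusion, Lyapunov stability, can be neither made open and dense nor strengthened to asymptotic stability. For general diffeomorphisms, locally generic non-isolated quasi-attractors were constructed in \cite{BLY,Pot}.

The proofs build on the following ideas:
\begin{itemize}
\item the invariance principle \cite{Led,AV} in its entropy form \cite{TY}, together with Viana's idea \cite{Via} that a zero exponent supplies the missing domination;
\item Okunev's connecting argument, which rotates all fibers at once;
\item blenders \cite{BD}, and their construction from a rotation and a contraction \cite{GI}.
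\end{itemize}

\section{Definitions and results}
\begin{defin}
The set $\omega_{stat}(z)$ consists of the points all of whose neighborhoods are visited by the forward orbit of $z$ with positive upper frequency. The \emph{Milnor attractor} $A_M$ is the least closed set containing $\omega(z)$ for Lebesgue-almost every $z$. The \emph{statistical attractor} $A_{stat}$ is obtained in the same way from $\omega_{stat}$. The \emph{basin} of an invariant measure is the set of points whose time averages converge to it. The measure is \emph{physical} if its basin has positive volume.
\end{defin}

\begin{defin}
A compact invariant set $Y$ is \emph{Lyapunov stable} if forward orbits starting close enough to $Y$ stay in any prescribed neighborhood of $Y$. It is \emph{asymptotically stable} if it also contains $\omega(z)$ for all $z$ near $Y$. We write $z\arr z'$ if for every $\delta>0$ a $\delta$-chain (pseudo-orbit) leads from $z$ to $z'$. The set $Y$ is \emph{chain stable} if $z\in Y$ and $z\arr z'$ imply $z'\in Y$.
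\end{defin}

An open set $U$ is \emph{trapping} for $F$ if $F(\overline U)\subset U$. The endpoints of the $\delta$-chains starting in $Y$ form a trapping set. If $Y$ is chain stable, these sets shrink to $Y$, so $Y$ is Lyapunov stable.

Fix $2\le r\le\infty$ and a transitive $C^r$ Anosov diffeomorphism $A$ of a closed connected manifold $B$. Put $X=B\times S^1$. Let $\SS$ be the Baire space of all $C^r$ diffeomorphisms
\[ F(x,y)=(Ax,f_x(y)) \]
of $X$ whose fiber maps $f_x$ preserve orientation. The space studied in \cite{Oku} is an open subset of $\SS$.

\begin{thmA}
There is a $C^1$-open and $C^r$-dense set $\OO\subset\SS$ with the following properties.
\begin{enumerate}
\item Every $F\in\OO$ has finitely many physical measures $\mu_1,\dots,\mu_k$. They are ergodic and have negative fiber exponent. Lebesgue-almost every $z$ lies in the basin of some $\mu_i$ and has $\omega(z)=\omega_{stat}(z)=\supp\mu_i$. In particular,
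\[ A_M=A_{stat}=\supp\mu_1\cup\dots\cup\supp\mu_k. \]
\item For every $F\in\OO$, either $k=1$ and $A_M=X$, or the whole chain recurrent set has upper box dimension less than $\dim X$.
\item For $F$ in a residual subset of $\OO$, the set $A_M$ is chain stable, hence Lyapunov stable.
\end{enumerate}
\end{thmA}

\begin{corB}
Let $F\in\OO$. Either every $G\in\SS$ that is $C^1$-close to $F$ is transitive, with Lebesgue-almost every orbit dense, or $F$ has a nonempty proper trapping set and its non-wandering set has upper box dimension less than $\dim X$.
\end{corB}

\begin{thmC}
For a suitable linear Anosov map $A$ of $\mathbb T^2$ and every $2\le r\le\infty$, there is a nonempty open set $\mathcal W\subset\SS$ such that
\begin{enumerate}
\item for a residual set of $F\in\mathcal W$, every neighborhood of $A_M$ contains a periodic orbit disjoint from $A_M$, so $A_M$ is not asymptotically stable;
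\item for a dense set of $F\in\mathcal W$, the set $A_M$ is Lyapunov unstable.
\end{enumerate}
\end{thmC}

The construction takes place in a trapping strip $\mathbb T^2\times I$, so it also gives examples with interval fiber. These examples are not partially hyperbolic.

\section{Sketch of the proof}
In place of the strong foliations we use the ergodic lifts to $X$ of the SRB measures of $A$ and $A^{-1}$. A lift with zero fiber exponent is invariant under sliding along its Pesin stable and unstable manifolds. This forces a non-generic degeneracy at a periodic fiber (Section~\ref{s:zero}). When there is no such lift, finitely many attracting and repelling lifts alternate around the circle, which gives the physical measures (Section~\ref{s:phys}).

Generically the supports of attracting lifts are chain stable (Section~\ref{s:chain}). If they miss the supports of the repelling lifts, a trapping set separates the two kinds. This is an open condition and implies the dimension gap (Section~\ref{s:trap}). Otherwise $F$ is chain transitive. A small perturbation then creates an irrational rotation on a periodic fiber, and this yields robust transitivity (Section~\ref{s:trans}).

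For Theorem C we put a robust heterodimensional cycle inside the attractor, with one saddle contracting the fiber much faster than $A$ contracts the base. Over periodic orbits following the cycle, the attractor contains only the two extreme fixed points of the return map. A fixed point between them gives the first item, and a saddle-node bifurcation gives the second.

\section{Notation}
\begin{description}
\item[$\pi$] is the projection $X\to B$. The $S^1$-coordinate of a point is its \emph{height}. Inequalities between heights refer to the universal cover of the circle.
\item[$\theta<1$] bounds $\|DA|E^s\|$ and $\|DA^{-1}|E^u\|$ in a fixed adapted metric.
\item[$W^s_A(x),W^u_A(x)$] are the leaves of $A$, and $W^s_\rho(x),W^u_\rho(x)$ are the $\rho$-balls in them. We put $W^{cs}(z)=W^s_A(\pi z)\times S^1$.
\item[An $s$-graph] is the graph of a $C^1$ map from a domain in a stable leaf of $A$ to $S^1$. Its \emph{slope} is the norm of the derivative. A $u$-graph is defined likewise.
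\item[$\ph_n(z)$] is the logarithm of the derivative of $F^n$ along the fiber, $n\in\mathbb Z$.
\item[$F_b$] is the skew product with fiber maps $f_x+b$.
\item[$\nu^+,\nu^-$] are the SRB measures of $A$ and $A^{-1}$.
\item[A lift] is an \emph{ergodic} $F$-invariant probability $\mu$ projecting to $\nu^+$ or $\nu^-$. Its conditional measures on fibers are $\mu_x$.
\item[$\lambda(\mu)$] is the fiber exponent $\int\ph_1\,d\mu$. A lift or a periodic orbit is \emph{attracting} if $\lambda<0$ and \emph{repelling} if $\lambda>0$.
\item[$W^s(z),W^u(z)$] are the Pesin manifolds of $z$. For a hyperbolic periodic point they denote the invariant manifolds of its whole orbit.
\end{description}

\section{Preliminaries}
We use the following facts about $A$, see \cite{Bow}. Its leaves are dense. A Markov partition codes $A$ by a mixing subshift of finite type. The coding is finite-to-one, and one-to-one almost everywhere for $\nu^\pm$, which are Gibbs measures. We identify a sequence $\omega$ with the point it codes and write $\omega=\alpha.\beta$, where $\beta$ starts at position $0$. The \emph{unstable plaque} of $\omega$ is obtained by fixing $(\omega_i)_{i\le0}$, and the \emph{stable plaque} by fixing $(\omega_i)_{i\ge0}$. We take plaques of leaf diameter less than $1$. By the Gibbs property, conditional measures on plaques have full support, and replacing a finite word by another admissible one, of any length, preserves null sets.

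The conditional measures of $\nu^+$ on unstable plaques are equivalent to leaf volume, and the stable foliation is absolutely continuous. So the stable leaves through a set of full $\nu^+$-measure cover Lebesgue-almost all of $B$. Finally, for every weak$^*$ neighborhood $\mathcal N$ of $\nu^+$,
\begin{equation}\label{LD}
\text{the volume of }\Big\{x:\ \tfrac1n\textstyle\sum_{j<n}\delta_{A^jx}\notin\mathcal N\Big\}\text{ decays exponentially \cite{OP}.}
\end{equation}

Since $\nu^\pm$ are ergodic, the ergodic components of an invariant measure over $\nu^\pm$ are lifts. In particular, lifts exist. We use without comment the versions of our lemmas for $F^{-1}$.

The exponents of a lift $\mu$ are those of $A$ together with $\lambda(\mu)$. Pesin theory \cite{BP} gives the following for $\mu$-almost every $z$. If $\lambda(\mu)<0$, then $W^s(z)$ is a connected open subset of $W^{cs}(z)$, and its compact subsets shrink under forward iteration. If $\lambda(\mu)\le0$, the local unstable manifold is a $u$-graph. By recurrence, its size is bounded below along a sequence of backward iterates. Hence $W^u(z)$ is a $u$-graph over the entire leaf $W^u_A(\pi z)$.

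The next lemma is the invariance principle, proved as in \cite{TY} but with Pesin manifolds.

\begin{lem}\label{inv}
Let $\mu$ be a lift of $\nu$ with $\lambda(\mu)\le0$, and let $\zeta(z)$ be the part of $W^u(z)$ over the unstable plaque of $\pi z$. The conditional measure of $\mu$ on $\zeta(z)$ projects to that of $\nu$ on the plaque. For $\omega,\omega'$ in a set of full measure and in the same unstable plaque, sliding along $W^u$ takes $\mu_\omega$ to $\mu_{\omega'}$. Moreover, $W^u(z)\subset\supp\mu$ almost surely.
\end{lem}
\begin{proof}
The measurable partition $\zeta$ is increasing, generating and subordinate to $W^u$. For such a partition of a $C^2$ diffeomorphism, $H_\mu(F^{-n}\zeta\mid\zeta)=nh_\mu(F)$ by \cite{LY}. Therefore
\[ nh_\nu(A)\le nh_\mu(F)=H_\mu(\omega_1,\dots,\omega_n\mid\zeta)\le H_\nu(\omega_1,\dots,\omega_n\mid(\omega_i)_{i\le0})=nh_\nu(A). \]
Equality for all $n$ means that $\zeta$ and $(\omega_i)_{i>0}$ are conditionally independent given $(\omega_i)_{i\le0}$. This gives the first two statements. The first one implies $\zeta(z)\subset\supp\mu$, and invariance gives the third.
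\end{proof}

The following is a variant of facts from \cite{Fur,RW}.

\begin{lem}\label{unif}
For a lift $\mu$ and almost every $x$, we have $\ph_n/n\to\lambda(\mu)$ uniformly on $\supp\mu_x$ as $n\to\pm\infty$. If $\lambda(\mu)\ne0$, then $\supp\mu_x$ is finite.
\end{lem}
\begin{proof}
The function $\mu_x(\{y\})$ is invariant, hence constant. If it is positive, the supports are finite and Birkhoff's theorem applies.

Suppose that it is zero, and fix $\delta>0$. For almost every $(x,y)$, both arcs of length $\delta$ with endpoint $y$ have positive mass. Choose $c>0$ such that both masses exceed $c$ outside a set $Z$ with $\mu(Z)<\delta$. Cut a typical fiber by finitely many typical points into arcs of mass less than $c$. An iterate of such an arc is shorter than $\delta$ whenever its endpoint is outside $Z$. So the averages $\ph_n/n$ on the arc eventually differ by $O(\delta)$ from those at its endpoint. The convergence is thus uniform on the whole fiber. Since $\int e^{\ph_n}dy$ is the length of the circle, $\lambda(\mu)=0$.
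\end{proof}

\begin{lem}\label{katok}
The support of an attracting lift $\mu$ equals $\cu(a)$ for some attracting periodic point $a$.
\end{lem}
\begin{proof}
The measure is hyperbolic. By Katok's theorem (\cite{Kat}, see also \cite[\S2]{BCS}), for a typical $z$ there is a hyperbolic periodic point $a$ of the same index such that $W^u(z)$ meets $W^s(a)$, and $W^s(z)$ meets $W^u(a)$, transversally. The first intersection, Lemma~\ref{inv} and the inclination lemma give $\cu(a)\subset\supp\mu$. The second gives $\supp\mu=\omega(z)\subset\cu(a)$.
\end{proof}

\section{Lifts have nonzero exponents}\label{s:zero}
Fix $\eps>0$ with $\kappa:=\theta e^{3\eps}<1$. Call a periodic point $q$ \emph{weak} if its fiber exponent lies in $[-2\eps,2\eps]$. A weak point has a strong stable manifold
\[ W^{ss}(q)=\{z:\ d(F^jz,F^jq)=O(\theta^j)\text{ as }j\to+\infty\}. \]
It is an $s$-graph over $W^s_A(\pi q)$, and for hyperbolic $q$ its compact parts continue continuously under $C^1$ perturbations. The same holds for $W^{uu}(q)$.

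Let $w$ be a word of length $n$ such that $ww$ is admissible. Fix $l\ge1$ and a word $v\ne w^l$ of length $ln$ that starts with the same symbol as $w$ and has $vw$ admissible. Then $p_w=w^\infty.w^\infty$ is periodic, and $h_w=w^\infty.vw^\infty$ is a non-periodic point homoclinic to it.

\begin{assu}[for the word $w$]\label{as}
The map $F^n$ is Morse--Smale on the fiber over $p_w$. For weak periodic points $q,q'$ of this fiber, no point over $h_w$ lies in $W^{uu}(q)\cap W^{ss}(q')$.
\end{assu}

\begin{lem}\label{gen}
For each $w$, Assumption~\ref{as} is $C^1$-open and $C^r$-dense.
\end{lem}
\begin{proof}
Openness holds because the fiber has finitely many periodic points, points that are not weak remain so, and the strong manifolds vary continuously. For density, first make the fiber Morse--Smale. Then add $t\psi(x)$ to $f_x$, where $\psi(h_w)=1$ and $\psi$ vanishes on the rest of the orbit closure of $h_w$. The heights of $W^{uu}(q)$ over $h_w$ and of $W^{ss}(Fq')$ over $Ah_w$ do not change. So only finitely many small $t$ produce a connection.
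\end{proof}

Call $w$ \emph{neutral} for $F$ if $|\ph_n|<\eps n$ on the fiber over $p_w$. This is a $C^1$-open condition.

\begin{lem}\label{zero}
Suppose that Assumption~\ref{as} holds for all words, or for at least one neutral word. Then no lift has zero fiber exponent.
\end{lem}

We first prove an estimate for finite orbit segments.

\begin{lem}\label{slope}
For each $C$ there is $L=L(C)$, increasing in $C$, with the following property. Let $n\ge L$ and $|\ph_j(z)|\le C+\eps j$ for $0\le j\le n$. Let $\sigma\ni z$ be an $s$-graph over $W^s_A(\pi z)$ such that $F^n\sigma$ has slope at most $e^{\eps n}$ over $W^s_1(A^n\pi z)$. Then over $W^s_2(\pi z)$ the slope of $\sigma$ is at most $L$, and its points $z'$ satisfy $|\ph_j(z')-\ph_j(z)|\le L$ for $0\le j\le n$.
\end{lem}
\begin{proof}
Lift a unit speed path of length at most $2$ starting at $\pi z$ to a path $z(s)$ in $\sigma$. Let $t_j$ be the derivative in $s$ of the height of $F^jz(s)$. Then
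\[ t_{j+1}=e^{\ph_1(F^jz(s))}t_j+O(\theta^j),\qquad |t_n|\le(\theta e^{\eps})^n. \]
Take $j_0\le n$, and consider the initial part of the path on which
\begin{equation}\label{boot}
\sum_{j_0\le j<n}|\ph_1(F^jz(s))-\ph_1(F^jz)|\le1.
\end{equation}
There $\ph_j-\ph_i\le2C+1+2\eps i$ for $j_0\le j\le i\le n$. Solving the recursion backwards gives $|t_j|\le K\kappa^j$ for $j_0\le j\le n$, with $K$ depending only on $C$ and $F$. Hence $d(F^jz(s),F^jz)\le2(K+1)\kappa^j$. As $\ph_1$ is Lipschitz, a large $j_0=j_0(C)$ makes the sum in \eqref{boot} at most $1/2$. So \eqref{boot} holds on the whole path. The first $j_0$ iterates only change the constants.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{zero}]
Suppose $\lambda(\mu)=0$. Then Lemma~\ref{inv} applies to both $F$ and $F^{-1}$. Take a set $E$ of sequences of full measure on which both versions of that lemma hold, as well as Lemma~\ref{unif} and $F_*\mu_\omega=\mu_{A\omega}$. We also require that for $\mu_\omega$-almost every $z$, the slopes of its Pesin graphs over unit balls stay bounded along some sequences of forward and of backward iterates. We may assume $E$ invariant under the shift and under replacement of finite words.

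Let $\ell^s(\omega)$ be the $\mu_\omega$-essential supremum of the slope of $W^s(z)$ over $W^s_2(\omega)$, and define $\ell^u$ likewise. If $\omega,\omega'\in E$ share a stable plaque, then $\ell^s(\omega)$ also bounds the slopes of $\mu_{\omega'}$-typical stable graphs over $W^s_1(\omega')$. The set $E$ is the union of the sets
\[ E_C=\{\omega\in E:\ |\ph_j|\le C+\eps|j|\text{ on }\supp\mu_\omega\text{ for all }j\in\mathbb Z\}. \]
Over $E_C$, Lemma~\ref{slope} applies in both time directions with arbitrarily large $n$. In particular, $\ell^s,\ell^u\le L(C)$ there.

\emph{Step 1.} We find a word $w$ satisfying Assumption~\ref{as}, a sequence $\alpha.w\beta\in E$ with $\beta_0=w_0$, and a constant $L'$ such that for all large $j,k$
\begin{equation}\label{tame}
\ell^u(\alpha w^j.\beta)\le L',\qquad \ell^s(\alpha.w^k\beta)\le L',\qquad |\ph_n|\le2\eps n\ \text{ on }\supp\mu_{\alpha w^j.w^k\beta}.
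\end{equation}

If the assumption holds for a neutral $w$, take any such $\alpha,\beta$. All points over $\alpha.w^k\beta$ satisfy $|\ph_i|\le C+\eps i$ for $0\le i\le nk$, with $C$ independent of $k$. Since $\ell^s(\alpha.\beta)<\infty$, Lemma~\ref{slope} applies to this segment for large $k$. This gives the second inequality, and the first is symmetric. The third follows from neutrality.

Now let the assumption hold for all words. Choose $C$ such that $E_C$ has positive measure, and put $C'=C+2L(C)$ and $L'=L(C')$. By recurrence there are $\alpha.w\beta$ and $\alpha w.\beta$, both in $E_C$, with $\beta_0=w_0$ and with $n=|w|$ so large that $n\ge L'$ and $\eps n\ge C'+L'$.

Let $z'$ be typical over $\alpha.w^k\beta$, $k\ge1$. Then $F^nz'\in W^u(F^nz)$ for a typical $z$ over $\alpha.w\beta$. Lemma~\ref{slope} for $F^{-1}$ at $F^nz$ gives
\[ |\ph_i(z')|\le|\ph_i(z)|+2L(C)\le C'+\eps i,\qquad 0\le i\le n. \]
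The point $F^nz'$ lies over the stable plaque of $\alpha.w^{k-1}\beta$, and $L'\le e^{\eps n}$. So Lemma~\ref{slope} gives $\ell^s(\alpha.w^k\beta)\le L'$ by induction, starting from $k=1$. It also gives $|\ph_n|\le C'+L'+\eps n\le2\eps n$ on $W^s(z')$ over the plaque of $\pi z'$, which is the third inequality. The bound on $\ell^u$ is symmetric.

\emph{Step 2.} Put $\omega_{jk}=\alpha w^j.w^k\beta$. Let $z$ have law $\mu_{\alpha w^j.vw^k\beta}$. Let $z^-$ and $z^+$ be the points over $\omega_{jk}$ of $W^u(z)$ and $W^s(F^{ln}z)$. Both have law $\mu_{\omega_{jk}}$. By \eqref{tame}, for each $i\ge0$ and all large $j,k$, almost surely
\begin{equation}\label{conn}
d(F^{-in}z,F^{-in}z^-)\le(1+L')\theta^{in},\qquad d(F^{(l+i)n}z,F^{in}z^+)\le(1+L')\theta^{in}.
\end{equation}
Average the laws of $(z^-,z,z^+)$ over $1\le j,k\le N$ and take a weak limit as $N\to\infty$. In the limit $z$ lies over $h_w$, the points $z^\pm$ lie over $p_w$, and \eqref{conn} holds for all $i$. The common law of $z^\pm$ is $F^n$-invariant, because $A^n\omega_{j,k+1}=\omega_{j+1,k}$. The fiber is Morse--Smale, so $z^\pm$ are periodic, and they are weak by \eqref{tame}. By \eqref{conn}, $z\in W^{uu}(z^-)\cap W^{ss}(F^{-ln}z^+)$. This contradicts Assumption~\ref{as}.
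\end{proof}

\section{Almost every orbit follows an attracting lift}\label{s:phys}
For partially hyperbolic counterparts of the next lemma, see \cite{KV,CoP}.

\begin{lem}\label{phys}
Suppose that no lift has zero fiber exponent. Then there are finitely many lifts, and both kinds occur. Item~1 of Theorem~A holds, the physical measures being the attracting lifts of $\nu^+$.
\end{lem}
\begin{proof}
\emph{Step 1: typical fibers.} Fix $\nu=\nu^\pm$. By Lemma~\ref{unif}, each lift of $\nu$ has finitely many atoms in almost every fiber. For a typical point $z$ of an attracting lift, let $I(z)$ be the component of $z$ in the intersection of $W^s(z)$ with the fiber. For a repelling lift use $W^u(z)$ instead. A whole fiber cannot shrink, so $I(z)$ is an open arc.

For two given lifts, the least distance between distinct atoms is a positive measurable function on $B$. By recurrence it does not tend to zero along typical orbits. So $I(z)\setminus\{z\}$ almost surely contains no atom of any given lift.

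The endpoints of $I(z)$ depend equivariantly on $z$, so their laws are lifts. These are of the opposite kind, since otherwise the arc of an endpoint would extend $I(z)$. Pass repeatedly to the upper endpoint. The resulting increasing sequence is almost surely unbounded in the universal cover. Otherwise, by ergodicity, its limit $z_\infty$ would define a lift, and $I(z_\infty)$ would contain terms of the sequence.

So the sequence makes a full turn, in a number of steps that is constant by ergodicity. Every lift of $\nu$ has its atoms among these terms, and distinct lifts are mutually singular. Hence there are finitely many lifts. Attracting and repelling atoms alternate, and the open arc between consecutive repelling atoms is $I(\gamma)$ for the attracting atom $\gamma$ inside it.

\emph{Step 2: stable leaves.} Let $x$ be typical. The stable graphs of the repelling atoms over $x$ cut $W^s_A(x)\times S^1$ into open strips. Each strip contains one attracting atom $\gamma$ over $x$, and hence contains $W^s(\gamma)$. We show that it equals $W^s(\gamma)$.

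Take $z'$ in the strip, over a point $x'$. By recurrence of the size of local stable manifolds, $W^s(\gamma)$ contains a point $\gamma'$ over $x'$. By symmetry assume that $z'$ is below $\gamma'$. Let $\sigma$ be the repelling atom just below $\gamma$, and let $\sigma'$ be the point of $W^s(\sigma)$ over $x'$. Put $J_n=F^n[\sigma',z']$.

If $|J_n|\to0$ along a set of density one, then $\frac1n\log|J_n|$ tends to the fiber exponent of $\sigma$. This is impossible, as that exponent is positive. So $|J_n|\ge2\delta$ on a set of times of positive upper density, for some rational $\delta>0$.

The compact arc $[\min(\sigma+\delta,\gamma),\gamma]$ lies in $W^s(\gamma)$ together with its neighborhood in $W^{cs}(\gamma)$ of some measurable radius $\rho_\delta(\gamma)>0$. By Birkhoff's theorem, $\rho_\delta(F^n\gamma)$ is bounded below along infinitely many of the times just found. The orbits of $\sigma',\gamma'$ are asymptotic to those of $\sigma,\gamma$, also in the universal cover. So at a large such time $F^nz'\in W^s(F^n\gamma)$, as required.

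Now take $\nu=\nu^+$. Over Lebesgue-almost every point of $B$, all but finitely many points lie in $W^s(\gamma)$ for a typical point $\gamma$ of an attracting lift $\mu_i$, and each $\mu_i$ receives an open arc. Such points are in the basin of $\mu_i$, and their orbits approach $\supp\mu_i$. So both of their limit sets equal $\supp\mu_i$.
\end{proof}

\section{The sets $\cu(a)$ are chain stable}\label{s:chain}
We adapt the argument of \cite[\S7]{Oku}; compare \cite{SW}. Shadowing in the base replaces the strong foliations.

\begin{lem}\label{connect}
Let $a$ be an attracting periodic point, and let $a\arr z$. For every neighborhood $V$ of $z$ there are arbitrarily small $b$ such that $W^u(a_b)$ meets $V$, where $a_b$ is the continuation of $a$ for $F_b$. If $z=q$ is a repelling periodic point, there are also arbitrarily small $b$ such that $W^u(a_b)$ meets $W^s(q_b)$.
\end{lem}
\begin{proof}
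Take a $\delta$-chain from $a$ to $z$ ending at time $n$, and continue it to the past by the orbit of $a$. Let $y_j$ be its heights, and let $(x_j)$ be an $A$-orbit that $O(\delta)$-shadows its projection. In the universal cover,
\[ f_{x_j}(y_j)-b_0\le y_{j+1}\le f_{x_j}(y_j)+b_0,\qquad b_0=O(\delta). \]
Fibers are contracted near the orbit of $a$. So for small $\delta$ the height of $F_b^{n-i}(x_i,y_i)$ converges as $i\to-\infty$, uniformly in $|b|\le b_0$. The limit $\eta^u(b)$ is the height of a point of $W^u(a_b)$ over $x_n$. The fiber maps are increasing, so $\eta^u(-b_0)\le y_n\le\eta^u(b_0)$. Hence $\eta^u(b)=y_n$ for some $b$, which proves the first claim.

For the second, also continue the chain to the future by the orbit of $q$. Letting $i\to+\infty$ gives the height $\eta^s(b)$ of a point of $W^s(q_b)$ over $x_n$, with $\eta^s(b_0)\le y_n\le\eta^s(-b_0)$. So $\eta^u-\eta^s$ has a zero.
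\end{proof}

\begin{lem}\label{stable}
For a residual set of $F\in\SS$, the set $\cu(a)$ is chain stable for every attracting periodic point $a$.
\end{lem}
\begin{proof}
Countably many open sets $\mathcal U\subset\SS$, each with a continuously varying attracting periodic point $a_G$, account for all pairs $(F,a)$. For $V$ in a countable base of $X$, the set $\{G\in\mathcal U:W^u(a_G)\cap V\ne\emptyset\}$ is open. Remove the boundaries of all these sets. For the remaining $F$, Lemma~\ref{connect} gives $\cu(a)=\{z:a\arr z\}$, and this set is chain stable.
\end{proof}

\section{Skew products with a trapping set}\label{s:trap}
Let $\OO_1$ consist of the maps $F$ that have a trapping set $U$ such that all lifts supported in $\overline U$ are attracting and all lifts supported in $X\setminus U$ are repelling. The chain recurrent set lies in the union of the disjoint invariant sets
\[ \Lambda^+=\bigcap_{n\ge0}F^n(\overline U),\qquad\Lambda^-=\bigcap_{n\ge0}F^{-n}(X\setminus U). \]
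So no lift has zero exponent. By Lemma~\ref{phys}, $U$ is nonempty and proper.

\begin{lem}\label{thin}
The set $\OO_1$ is $C^1$-open. For $F\in\OO_1$, the sets $\Lambda^\pm$ have upper box dimension less than $\dim X$.
\end{lem}
\begin{proof}
Suppose that maps converging to $F$ have lifts supported in $\overline U$ with $\lambda\ge0$. A limit measure has an ergodic component with the same properties for $F$, a contradiction. The same argument applies to $X\setminus U$. This proves openness.

The set $V=X\setminus F(U)$ is a compact neighborhood of $\Lambda^-$ that supports only repelling lifts. Put $V_n=\bigcap_{0\le j<n}F^{-j}V$. There are $c>0$ and a neighborhood $\mathcal N$ of $\nu^+$ such that, for large $n$, we have $\ph_n(z)\ge cn$ whenever $z\in V_n$ and $\frac1n\sum_{j<n}\delta_{A^j\pi z}\in\mathcal N$. Otherwise a limit of empirical measures would be an invariant measure over $\nu^+$, supported in $V$, with $\lambda\le0$.

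Outside the set in \eqref{LD}, the fibers of $V_n$ therefore have measure $O(e^{-cn})$, because $F^n$ is injective on fibers. So $V_n$ has volume $O(e^{-c'n})$ for some $c'>0$. On the other hand, $V_n$ contains the $\rho K^{-n}$-neighborhood of $\Lambda^-$, where $\rho>0$ is fixed and $K>1$ is a Lipschitz constant of $F$. Thus $\Lambda^-$ has upper box dimension at most $\dim X-c'/\log K$. For $\Lambda^+$ use $F^{-1}$ and $\nu^-$.
\end{proof}

\section{Chain transitive skew products}\label{s:trans}
\begin{lem}\label{irr}
Suppose that $z\arr z'$ for all $z,z'\in X$, and that some periodic fiber is Morse--Smale. Then $F$ is a $C^r$ limit of skew products for which some iterate, restricted to an invariant fiber, is smoothly conjugate to an irrational rotation.
\end{lem}
\begin{proof}
Let the Morse--Smale fiber lie over $p$. Let $g$ be a power of its return map that fixes all periodic points. Let $P$ be the set of sinks of $g$, and let $J$ be a union of small closed arcs around them. Fix $\delta>0$ and consider the compositions
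\begin{equation}\label{comp}
(f_{x_{n-1}}+t_{n-1})\circ\dots\circ(f_{x_0}+t_0),\qquad|t_j|<\delta,
\end{equation}
over $\delta$-chains $p=x_0,\dots,x_n=p$ of $A$. Those that send $J$ into its interior form a semigroup $\mathcal H$ containing $g$. Each $H\in\mathcal H$ induces a map $\bar H:P\to P$. Choose $H_0\in\mathcal H$ for which $P_0=\bar H_0(P)$ has the fewest elements. By minimality, $\bar H_0\bar H$ permutes $P_0$ for every $H\in\mathcal H$.

Pass to the universal cover, letting $g$ fix the sinks. There $\bar H_0\bar H$ is an increasing bijection of $P_0\cong\mathbb Z$, that is, a shift. Choose consecutive sinks $a_-<a_+$ with $\bar H_0(a_-)<\bar H_0(a_+)$, and let $q$ be the source between them. Take $e\in P_0$. A chain from $(p,e)$ to $(p,q)$ gives a composition \eqref{comp} that sends $e$ to $q$. Changing $t_{n-1}$ slightly gives compositions $T_\pm$ that send no sink to a source and satisfy
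\[ a_-<T_-(e)<q<T_+(e)<a_+. \]
For large $N$, the maps $H_\pm=g^NT_\pm g^N$ belong to $\mathcal H$, and $\bar H_\pm(e)=a_\pm$. So $H_0H_-$ and $H_0H_+$ induce different shifts and have different real rotation numbers.

These two maps are compositions over the same closed chain. Shadow it by a periodic orbit of $A$. For some $b_0=O(\delta)$, the compositions of the fiber maps of $F_{-b_0}$ and $F_{b_0}$ over this orbit lie below $H_0H_-$ and above $H_0H_+$, respectively. So their rotation numbers differ. This remains true after approximating $f_x(y)$ by a $C^\infty$ function. Some intermediate $b$ then gives a Diophantine rotation number. By the Herman--Yoccoz theorem \cite{Yoc}, a $C^\infty$ circle diffeomorphism with such a rotation number is smoothly conjugate to a rotation.
\end{proof}

We say that $G$ has \emph{property} (T) if every $u$-graph has a forward iterate meeting any given nonempty open subset of any leaf $W^{cs}$.

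\begin{lem}\label{robust}
Suppose that $F$ has an attracting periodic point $a$, and that some iterate of $F$ is smoothly conjugate to an irrational rotation on an invariant fiber. Then all $G\in\SS$ that are $C^1$-close to $F$ have property~{\rm(T)}.
\end{lem}
\begin{proof}
Pass to an iterate and change the fiber coordinate. We may then assume that $a$ is fixed, $Ap=p$, and $f_p=R$ is an irrational rotation.

\emph{Step 1: a contracting loop.} The $C^1$ distance from $f_x$ to $R$ is $O(d(x,p))$. If an orbit segment of $A$ stays $\rho$-close to $p$, its distances to $p$ sum to $O(\rho)$. So the composition over it is $O(\rho)$-close in $C^1$ to a power of $R$, whatever its length. For $h$ homoclinic to $p$, the limit
\[ H=\lim_{m,n\to\infty}R^{-n}\circ f_{A^{n-1}h}\circ\dots\circ f_{A^{-m}h}\circ R^{-m} \]
therefore exists and is a $C^1$ diffeomorphism. For the same reason, the composition over any orbit segment that $O(\rho)$-shadows $A^{-m}h,\dots,A^nh$ is arbitrarily $C^1$-close to $R^nHR^m$, once $\rho$ is small and $m,n$ are large.

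Choose $h$ whose orbit follows a fixed heteroclinic orbit from $p$ to $\pi a$, stays near $\pi a$ for a long time, and returns along another fixed heteroclinic orbit. Some $F$-orbit over it remains near $a$ during this stay, and the rest of the orbit contributes a bounded factor to $H'$. We can thus arrange that $H'<1/3$ on an arc $J$. Let $8\tau$ be the length of $H(J)$.

\emph{Step 2: widening tubes.} Over a fixed small neighborhood of $p$, and for $G$ close to $F$, the map $G^{-1}$ takes an $s$-graph of slope $\ell$ to one of slope at most $\theta'\ell+K$, with $\theta'<1$. The same holds for $G$ and $u$-graphs. Put $L=1+K/(1-\theta')$. The bound $L$ on the slope is preserved near $p$, and any slope falls below $L$ after a long enough stay.

Fix a small $\rho<\tau/(10L)$. A \emph{tube of width $t$} is the vertical $t$-neighborhood of an $s$-graph of slope at most $L$ over a ball $W^s_\rho(x)$ with $x\in W^u_\rho(p)$. We claim that for $G$ close to $F$, every tube of width $t\le\tau$ has a backward iterate containing a tube of width $2t$.

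Fix a large $m$, and then a large $n_0$. By the inclination lemma for $A$, for $n\ge n_0$ and $x\in W^u_\rho(p)$ there is a ball $\Delta=W^s_\rho(x')$, $x'\in W^u_\rho(p)$, such that $A^{m+n}\Delta\subset W^s_\rho(x)$ and the orbits of its points $O(\rho)$-shadow $A^{-m}h,\dots,A^nh$. As $R$ is minimal, we can choose $n$ in a fixed finite range so that the midpoint of $R^nH(J)$ is $\tau$-close to the height of the graph at $x$. All heights in the tube are then within $3\tau$ of this midpoint.

By Step~1, $G^{-m-n}$ expands fibers by more than $2$ on the part of the tube over $A^{m+n}\Delta$. This is uniform for $G$ near $F$, since $m+n$ is bounded. As the graph is pulled back, its slope stays at most $L$ near $p$. It grows by a bounded amount during the excursion, and returns below $L$ because $m$ is large. This proves the claim.

\emph{Step 3.} An open subset $V$ of a leaf $W^{cs}$ contains a point over $W^u_A(p)$. So some backward iterate of $V$ contains a tube. By Step~2, a further one contains a tube of width $\tau$.

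A $u$-graph $D$ contains a point $z$ over $W^s_A(p)$. For large $j$, the set $G^jD$ contains a $u$-graph through $G^jz$ of slope at most $L$ over $W^u_{2\rho}(A^j\pi z)$, and this ball meets the base of the tube. For $G$ close to $F$, the heights of any tail of the orbit of $z$ are $\tau/2$-dense. Since $3L\rho<\tau/2$, some $G^jD$ meets the tube.
\end{proof}

Let $\OO_2$ consist of the maps in the $C^1$-interior of property (T) that satisfy Assumption~\ref{as} for some neutral word. This set is $C^1$-open, and by Lemma~\ref{zero} its elements have no lifts with zero exponent.

\begin{lem}\label{hopf}
Every $F\in\OO_2$ has a single physical measure, and its support is $X$.
\end{lem}
\begin{proof}
By Lemma~\ref{inv} and (T), every attracting lift has full support. Let $\mu,\mu'$ be attracting lifts of $\nu^+$. We apply Hopf's argument.

Choose $\rho>0$ and a set $Z$ of positive $\mu$-measure in the basin of $\mu$ such that, for $z=(x,y)\in Z$, the manifold $W^s(z)$ contains the open box $V_z=W^s_\rho(x)\times(y-\rho,y+\rho)$. Take $z\in Z$ in the support of $\mu|_Z$. By Lemma~\ref{inv}, there is a $u$-graph in which almost every point belongs to the basin of $\mu'$. By (T), an iterate $D$ of it meets $V_z$. By transversality, $D$ meets $V_{z'}$ for all $z'\in Z$ near $z$. These $z'$ project to a set of positive $\nu^+$-measure. By absolute continuity in the base, the intersection points have positive volume in $D$. So the two basins meet, and $\mu=\mu'$.
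\end{proof}

\section{Proofs of Theorem A and Corollary B}
Let $\mathcal R$ be the residual set of maps $F$ that satisfy Assumption~\ref{as} for all words and for which the conclusion of Lemma~\ref{stable} holds for both $F$ and $F^{-1}$. Let $F\in\mathcal R$. By Lemmas~\ref{zero} and~\ref{phys}, it has finitely many lifts, each attracting or repelling. By Lemma~\ref{katok}, the supports of the attracting ones are chain stable for $F$, and those of the repelling ones are chain stable for $F^{-1}$.

\begin{lem}\label{dense}
$\mathcal R\subset\OO_1\cup\overline{\OO_2}$, with the closure taken in the $C^r$ topology.
\end{lem}
\begin{proof}
Let $F\in\mathcal R$. If the supports of the attracting lifts miss those of the repelling lifts, a small trapping neighborhood of the former shows that $F\in\OO_1$.

Otherwise we argue as in \cite[\S8]{Oku}. Let the support $Y$ of an attracting lift meet the support $Y'$ of a repelling one. Both sets are transitive, so chain stability gives $Y'\subset Y\subset Y'$. Thus $Y$ is closed under $\arr$ in both directions. It meets the fiber over a periodic point $p$. This fiber is Morse--Smale, so any two of its points are linked by finitely many relations $\arr$, taken in either direction. Hence $Y$ contains the fiber. It then contains $W^u_A(p)\times S^1$, which is dense, and so $Y=X$.

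Lemma~\ref{irr} now gives $F'$ arbitrarily close to $F$ with an irrational rotation on a periodic fiber. The attracting periodic points of $F$ over $p$ persist, so Lemma~\ref{robust} applies to $F'$. The fiber derivatives of the iterates of $F'$ on the rotation fiber are bounded away from $0$ and $\infty$, so a long periodic word coding its base point is neutral. By Lemma~\ref{gen}, $F'\in\overline{\OO_2}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $\OO=\OO_1\cup\OO_2$. It is $C^1$-open, and it is $C^r$-dense by Lemma~\ref{dense}. Its elements have no lifts with zero exponent, so Lemma~\ref{phys} gives item~1. Lemmas~\ref{thin} and~\ref{hopf} give item~2. For $F\in\OO\cap\mathcal R$, the set $A_M$ is a finite union of chain stable sets, which gives item~3.
\end{proof}

\begin{proof}[Proof of Corollary B]
On the open set $\OO_2$ we have $\omega(z)=X$ for almost every $z$. On $\OO_1$ the second alternative holds by Section~\ref{s:trap}.
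\end{proof}

\section{Proof of Theorem C}
In this section $S^1=\mathbb R/4\mathbb Z$ and $I=[-1,1]$. Take a suitable high power $A$ of a hyperbolic automorphism of $\mathbb T^2$, with stable eigenvalue $\theta\in(0,1/10)$. We can arrange that there are four small disjoint closed rectangles $Q_a,Q_q,Q_0,Q_1$, with sides along the eigendirections, such that
\begin{itemize}
\item $Q_a$ and $Q_q$ contain fixed points of $A$ in their interiors;
\item the preimage of a full stable segment of any rectangle contains full stable segments of both $Q_0$ and $Q_1$.
\end{itemize}

Choose a smooth skew product whose fiber maps send $I$ into its interior and are given on $I$ as follows. Over $Q_a$ the map is $\theta^5y$. Over $Q_i$, $i=0,1$, it is $\frac34y+\frac15(-1)^i$. Over $Q_q$ it is a fixed map with derivative at least $1/2$ that fixes $0$ with multiplier $\theta^{-8}$. Away from the rectangles it is a contraction, and the pieces are glued by a partition of unity. We take this last contraction so strong that
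\begin{equation}\label{avg}
\int_{\mathbb T^2}\log\max_I f_x'\,dx<0.
\end{equation}
Let $a$ and $q$ be the fixed points of height $0$ over $Q_a$ and $Q_q$. We use the same letters for their continuations. Let $\mathcal W$ be a small $C^1$-neighborhood of this map in $\SS$. We require \eqref{avg} on $\mathcal W$, as well as
\[ \theta^6<f_x'<\theta^4\ \text{ on }Q_a\times I,\qquad f_x'>2\theta\ \text{ on }Q_q\times I,\qquad f_x'>\theta^{-7}\ \text{ at }q. \]
For $G\in\mathcal W$ put $Y_G=\cu(a)$. This set lies in the open strip $\mathbb T^2\times(-1,1)$ and projects onto $\mathbb T^2$.

\begin{lem}\label{strip}
For every $G\in\mathcal W$, the part of $A_M$ in the open strip is $Y_G$, and $q\in Y_G$.
\end{lem}
\begin{proof}
Suppose that the backward orbit of $x$ eventually stays in $Q_a\cup Q_0\cup Q_1$. By contraction, exactly one point over $x$ has its whole orbit in the strip. This point belongs to every compact invariant subset of the strip that projects onto $\mathbb T^2$. In particular, every such set contains $W^u(a)$. This applies to $\omega(z)$ for almost every $z$ in the strip.

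Conversely, by \eqref{avg}, almost every segment $\{x\}\times I$ shrinks under iteration. It contains a point of $Y_G$, so its points have $\omega(z)\subset Y_G$. Orbits that never enter the strip have limit sets outside the open strip. This proves the first claim.

Call an $s$-graph \emph{good} if it lies over a full stable segment of $Q_q$, $Q_0$ or $Q_1$, has slope at most $0.01$, and has heights in $[-0.5,0.5]$. If its heights lie in $[-0.01,0.5]$, its preimage contains a graph over $Q_0$ with heights in $[-0.3,0.45]$, and this graph is good. Otherwise the symmetric statement holds over $Q_1$. Since $W^s(q)$ contains a good graph, a nested intersection gives a point of $W^s(q)$ all of whose preimages lie in $(Q_0\cup Q_1)\times I$. This point is in $Y_G$, and hence so is $q$.
\end{proof}

Thus $a\arr q$ throughout $\mathcal W$. By Lemma~\ref{connect}, a dense set of $F\in\mathcal W$ has a point $z\in W^u(a)\cap W^s(q)$.

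Let $s$ be the linear coordinate along stable leaves. The map $F$ acts on signed slopes of $s$-graphs by
\begin{equation}\label{rec}
t\mapsto\theta^{-1}(f_x'\,t+\partial_sf_x).
\end{equation}
This is a uniform contraction on $Q_a\times I$, and its inverse is one on $Q_q\times I$. So horizontal directions pushed to $z$ from the far past converge to a slope $t^-$. Those pulled back from the far future converge to a slope $t^+$.

Add to $f_x$ a small function of $x$, supported near $A^{-1}\pi z$, that vanishes at this point and has nonzero $s$-derivative there. This keeps the heteroclinic orbit and $t^+$, and changes $t^-$. So a dense set of $F\in\mathcal W$ has such a $z$ with $t^-\ne t^+$. \emph{Fix such an $F$}, and orient $s$ so that $t^->t^+$. This inequality is preserved along the orbit of $z$.

Choose a small product neighborhood $N\times J\subset Q_q\times I$ of $q$ such that $f_x'>\theta^{-7}$ on it and $f_x^{-1}(\overline J)\subset\operatorname{int}J$ for $x\in\overline N$. Let $y_0$ be the height of $q$. Replace $z$ by an iterate whose forward orbit stays inside $N\times J$. Choose $h\in W^u_A(\pi q)\cap W^s_A(\pi a)$ whose backward orbit stays inside $N$. Then $(h,y_0)\in W^u(q)\cap W^s(a)$.

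For large even $m$, shadowing the two heteroclinic orbits in the base gives points $x_m=A^{2m}x_m$ with
\[ x_m\to h,\qquad A^mx_m\to\pi z. \]
The first $m$ iterates of $x_m$ lie inside $Q_a$, apart from boundedly many at the two ends. The next $m$ lie inside $N$. For a skew product $G$, let $g:I\to I$ be the fiber map of $G^{2m}$ over $x_m$. Let $y_-\le y_+$ be its least and greatest fixed points.

\begin{lem}\label{key}
There are a $C^1$-neighborhood $\mathcal V\subset\mathcal W$ of $F$ and a number $m_0$ such that, for all $G\in\mathcal V$ and even $m\ge m_0$, the fiber of $Y_G$ over $x_m$ is exactly $\{y_-,y_+\}$.
\end{lem}
\begin{proof}
In linear coordinates $(u,s)$ centered at $x_m$,
\[ G^{2m}(u,s,y)=(\theta^{-2m}u,\ \theta^{2m}s,\ \Phi(u,s,y)). \]

\emph{Step 1.} We show that for every fixed point $y_*$ of $g$,
\begin{equation}\label{sign}
\Phi(0,s,y)-y_*\ \text{ has the sign of }s\quad\text{if}\quad
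\begin{cases}0<|s|\le1\text{ and }y=y_*,\ \text{ or}\\ \theta^{2m}\le|s|\le1\text{ and }y\in I.\end{cases}
\end{equation}
Let $\sigma$ be the image under $G^{-m}$ of the segment $\{u=0,\ |s|\le\theta^{2m},\ y=y_*\}$. Let $\Psi(s,y)$ be the signed vertical distance from $\sigma$ to $G^m(0,s,y)$. It has the sign of $\Phi(0,s,y)-y_*$, and $\Psi(0,y_*)=0$.

Let $m\to\infty$ and $G\to F$. The image under $G^m$ of the whole rectangle $\{u=0,\ |s|\le1,\ y\in I\}$ tends to $z$. Since \eqref{rec} contracts over $Q_a$, the slopes of the images of its horizontal segments tend uniformly to $t^-$.

The successive preimages that define $\sigma$ pass through the periodic orbit and lie over segments of length at most $2\theta^m$. By induction they stay in $Q_q\times I$ and have bounded slope. Since the inverse of \eqref{rec} contracts there, $\sigma$ tends to $z$ and its slope tends uniformly to $t^+$.

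So for $m$ large and $G$ close to $F$,
\[ \partial_s\Psi\ge c\,\theta^m,\qquad0<\partial_y\Psi\le C\theta^{4m}, \]
with positive constants independent of $m$, $G$ and $y_*$. For large $m$ we have $c\theta^{3m}>2C\theta^{4m}$, and \eqref{sign} follows.

\emph{Step 2.} Consider a point $(0,s,y)$ with $\theta^{2m}\le s\le1$ and $y\in I$. By \eqref{sign} and monotonicity in $y$, all its positive iterates under $G^{2m}$ have height above $y_+$. For negative $s$ they have height below $y_-$. The set $Y_G$ contains points of both kinds. Its fiber over $x_m$ is compact and $g$-invariant, so it lies in $[y_-,y_+]$. It follows that this fiber contains $y_-$ and $y_+$.

Conversely, let points $(u_i,s_i,y_i)\in W^u(a)$ converge to $(0,0,\bar y)$. We have $s_i\ne0$, because $x_m\notin W^u_A(\pi a)$. By symmetry we may assume $s_i>0$, and we show that $\bar y\ge y_+$.

Pull these points back by $G^{2m}$ until $s\in[\theta^{2m},1]$. The number of steps tends to infinity, and a subsequence of the resulting points converges to a point with $u=0$. So for any fixed $j\ge1$ and large $i$, the $j$-th iterate of the pulled back point has height above $y_+$. Take $j$ large, so that $s$ is small from that time on.

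Put $d=\max(y_+-y,0)$. We have $g'(y_+)\le1$ and $\Phi(0,s,y_+)\ge y_+$ for $s\ge0$. So while $u,s,d$ are small, one step replaces $d$ by at most $2d+C'|u|$, where $C'$ depends on $G$ and $m$. In the same step $|u|$ is multiplied by $\theta^{-2m}>3$. Hence the inequality $d\le C'|u|$ persists until we are back at $(u_i,s_i,y_i)$. Since $u_i\to0$, we get $\bar y\ge y_+$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $b_0>0$, as small as we like, with $F_b\in\mathcal V$ for $|b|\le b_0$. Write $g_b$ for the map $g$ of $F_b$. As $m\to\infty$, the heights of $F_b^m(x_m,y)$ converge to the height $\eta^u(b)$ of $W^u(a_b)$ over $\pi z$, uniformly in $y\in I$ and $b$. The heights of $F_b^{-m}(x_m,y_0)$ converge uniformly to the height $\eta^s(b)$ of $W^s(q_b)$ over $\pi z$.

The function $\eta^u$ increases at rate at least $1$, the function $\eta^s$ is non-increasing, and they agree at $0$. So there are $b_m\to0$ with $g_{b_m}(y_0)=y_0$, and $g_{-b_0}(I)$ lies below $y_0$ for large $m$. The multiplier of $y_0$ is at least a constant times $\theta^{6m}\theta^{-7m}$, so $y_0$ is repelling.

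\emph{Item 1.} A repelling fixed point of $g$ differs from $y_\pm$. By Lemmas~\ref{key} and~\ref{strip}, the orbit of $(x_m,y_0)$ is disjoint from the Milnor attractor of $F_{b_m}$. The same holds for its continuation for all nearby maps.

As $m\to\infty$, these orbits converge to the cycle formed by $a$, $q$ and the $F$-orbits of $z$ and $(h,y_0)$. The cycle lies in $W^u(a)\cup W^u(q)$, and compact parts of these manifolds vary continuously. The maps $F$ considered are dense in $\mathcal W$. So for each $k$, an open and dense set of $G\in\mathcal W$ has a periodic orbit outside $A_M$ contained in the $1/k$-neighborhood of $W^u(a)\cup W^u(q)$.

Intersect these sets with the residual set of Lemma~\ref{stable}. For $G$ in the intersection, $Y_G$ is chain stable and contains $q$. Hence $W^u(a)\cup W^u(q)\subset Y_G\subset A_M$, and item~1 follows.

\emph{Item 2.} Fix a large $m$. Let $b$ be the least parameter in $[-b_0,b_m]$ for which $g_b$ has a fixed point in $[y_0,1]$. Then $b>-b_0$. Also $b<b_m$, because $g_{b_m}(y)>y$ just above $y_0$, while $g_{b_m}(1)<1$. Therefore $g_b(y)\le y$ on $[y_0,1]$, $g_b(y_0)<y_0$, and $y_-<y_0<y_+$.

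An arbitrarily small change of the fiber maps near $A^{-1}x_m$ gives $G\in\mathcal V$ with $g(y_+)=y_+$ and $g(y)<y$ on the rest of $[y_0,1]$. By Lemmas~\ref{key} and~\ref{strip}, $(x_m,y_+)\in A_M$ and $(x_m,y_0)\notin A_M$. But the backward $g$-orbit of $y_0$ converges to $y_+$. So $A_M$ is Lyapunov unstable for $G$, which is as close to $F$ as we wish.
\end{proof}

\section{What remains open?}
Lemma~\ref{key} needs the fiber to be contracted faster than the stable direction of $A$. So Theorem~C does not decide whether the attractor is generically asymptotically stable within the partially hyperbolic class. Also, Lemmas~\ref{connect} and~\ref{irr} use that the fiber maps preserve orientation, and we do not prove Theorem~A when they reverse it.

\end{document}
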